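\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{The Farthest Point Map on Convex Polyhedra and Smooth Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}

\begin{document}
\maketitle

\begin{abstract}
Start at a point of a surface, move to a point as far away as possible in the
intrinsic metric, and repeat. We prove that on any convex polyhedron the
resulting sequence has finitely many accumulation points, and that it converges
to a $2$-cycle unless it accumulates at a vertex belonging to two different
$2$-cycles. On any smooth Riemannian $2$-sphere, and on most convex surfaces in
the sense of Baire, it always converges to a $2$-cycle. We also find a nonempty
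open set of convex surfaces on which the farthest point map is a single-valued
involution. In particular, contrary to a claim in the literature, some convex
polyhedra have this property.
\end{abstract}

\section{Introduction}

Let $(X,d)$ be a compact metric space. The {\it radius\/} at $p \in X$ is
$R(p)=\max_q d(p,q)$, and $F(p)$ denotes the set of points where this maximum is
attained. The multi-valued map $F$ is the {\it farthest point map\/}. On a surface
we always use the intrinsic metric. An {\it orbit\/} is any sequence
$p_0,p_1,\dots$ with $p_{n+1} \in F(p_n)$. Two points are {\it partners\/} if each
is farthest from the other. An orbit {\it converges to a $2$-cycle\/} if
$\{p_{2n}\}$ and $\{p_{2n+1}\}$ both converge. The two limits are then partners.

The study of $F$ on convex surfaces began with questions of Steinhaus
[{\bf CFG\/}]. General properties are developed in [{\bf Z\/}] and [{\bf VZ\/}] for
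surfaces and in [{\bf R2\/}] and [{\bf R3\/}] for polyhedra. The map has been
computed explicitly for the regular tetrahedron by Rouyer [{\bf R1\/}], for the
regular octahedron and dodecahedron by Schwartz [{\bf S1\/}], [{\bf S2\/}], and for
the cube and the $4$-cube in [{\bf Y\/}]. The most general convergence theorem we
know is due to Wang [{\bf W\/}]. It says that on a centrally symmetric convex
polyhedron every orbit converges to a pair of antipodal points.

Our first result describes the orbits on all convex polyhedra.

\begin{theorem}
\label{poly}
On a convex polyhedron, every orbit of $F$ has finitely many accumulation points.
The orbit converges to a $2$-cycle unless it accumulates at a vertex which has more
than one partner.
\end{theorem}

The exception is needed: the vertices of a doubly covered equilateral triangle form
a $3$-cycle. In the centrally symmetric case the only possible partner of a point
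is its antipode [{\bf W\/}, Lemma 3.2], so we recover Wang's convergence theorem.
For smooth surfaces there is no exception, and convexity is not needed.

\begin{theorem}
\label{smooth}
For every $C^\infty$ Riemannian metric on the $2$-sphere, every orbit of $F$
converges to a $2$-cycle.
\end{theorem}

Iterating $F$ amounts to maximizing $d$ in its two variables alternately. Ascent
methods for $C^\infty$ functions can spiral forever towards a closed curve, and
convergence is usually derived from analyticity [{\bf AMA\/}]. Theorem \ref{smooth}
allows arbitrarily degenerate metrics, and its proof uses the topology of the
sphere instead.

We give the set of convex surfaces in $\mathbb R^3$ the Hausdorff metric.

\begin{theorem}
\label{most}
Outside a meager set of convex surfaces, every orbit of $F$ converges to a
$2$-cycle.
\end{theorem}

We do not know whether the same holds on every convex surface without conical
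points.

Now we turn to the $\omega$-limit set of $F$, the union of the accumulation sets of
all orbits. On the dodecahedron it is a finite graph [{\bf S2\/}], and on any
centrally symmetric convex polyhedron it lies in finitely many conics [{\bf W\/}].
At the other extreme, $X$ is called a {\it Steinhaus surface\/} if $F$ is
single-valued and $F \circ F$ is the identity. Steinhaus asked whether round spheres
are the only convex examples. V\^{\i}lcu [{\bf V\/}] found others, but the examples
surveyed in [{\bf R4\/}] are all surfaces of revolution with constant radius. It
turns out that the Steinhaus property can survive all small perturbations.

\begin{theorem}
\label{stein}
Every neighborhood of the round sphere in the space of convex surfaces contains a
nonempty open set of Steinhaus surfaces with non-constant radius. In particular,
there are Steinhaus convex polyhedra.
\end{theorem}

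On such a polyhedron the $\omega$-limit set is the whole surface. Theorem
\ref{stein} gives positive answers to Open Questions 1, 2 and 3 of [{\bf R4\/}]:
there are Steinhaus surfaces with non-constant radius, there are Steinhaus surfaces
without rotational symmetry, and there are convex polyhedra on which $F$ is a
homeomorphism. It also shows that the convex surfaces on which $F$ is multi-valued
are not dense, which settles a question recorded in [{\bf VZ\/}].

Theorem \ref{stein} contradicts the main theorem of [{\bf R4\/}], which asserts that
$F \circ F$ is not the identity on any open subset of a convex polyhedron. In
\S \ref{prism} we locate the gap in that proof and give a counterexample which can
be checked by hand.

The convergence proofs go as follows. To each step of an orbit we attach a bigon made
of two shortest paths. A step increases the radius by a definite fraction of its
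length, except when the bigon is almost a closed geodesic. On a polyhedron such
bigons would be too long to occur. On a smooth sphere they act as walls which the
accumulation set of the orbit cannot cross, whereas a divergent orbit would have to
cross one.

Several ingredients are borrowed. The exchange of crossing shortest paths in
\S \ref{nest} is classical; it underlies Aubry--Mather theory [{\bf B\/}] and the
monotonicity properties of $F$ in [{\bf Z\/}]. The walls were suggested by the
half-plane property of self-contracted curves [{\bf DLS\/}]. The odd perturbations in
\S 8 are the ones familiar from the theory of Zoll metrics [{\bf Gu\/}].

The paper is organized as follows. In \S 2 we collect background material. In \S 3
we prove the three convergence theorems, assuming five lemmas which we prove in
\S 4--7. In \S 8, which depends only on \S 2, we prove Theorem \ref{stein}.

\section{Preliminaries}

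\subsection{Segments and Angles}

Throughout, $X$ is an Alexandrov surface with curvature bounded below which is
homeomorphic to the $2$-sphere. This covers convex surfaces and smooth Riemannian
spheres. A {\it segment\/} is a shortest path. The directions at a point form a
circle of length at most $2\pi$. The point is {\it regular\/} if the length is
$2\pi$, and {\it conical\/} otherwise. The {\it angle\/} between two directions is
their distance in this circle. They are {\it opposite\/} if the angle is $\pi$.

We use the following standard facts. See [{\bf A\/}] and [{\bf BBI\/}].

\medskip
\noindent
{\bf Fact 1:\/} Segments do not branch. A segment is determined by its initial
direction and its length. If $m$ is an interior point of a segment from $p$, then
there is only one segment from $p$ to $m$.

\medskip
\noindent
{\bf Fact 2:\/} Let $\sigma$ be a segment from $p$ to $q$. Suppose that segments
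$[p,p']$ and $[q,q']$ have lengths $s,t \le 1$ and make angles $\alpha,\beta$ with
$\sigma$. Then
$$d(p',q') \le d(p,q)-s\cos\alpha-t\cos\beta+C(s^2+t^2).$$
Here $C$ depends only on the curvature bound and on positive lower and upper bounds
for $d(p,q)$. (Apply hinge comparison to each half of $\sigma$.)

\medskip
\noindent
{\bf Fact 3:\/} If $q \in F(p)$, the segments from $q$ to $p$ cut the circle of
directions at $q$ into arcs of length at most $\pi$. This follows from the first
variation formula. One can select three of these segments, not necessarily
distinct, which already have this property. If $q$ is regular then there are at least
two segments, and the three angles between the selected ones sum to $2\pi$.

\medskip
\noindent
{\bf Fact 4:\/} Let $X_k=X$, or let $X_k$ be convex surfaces tending to the boundary
$X$ of a convex body. The intrinsic metrics converge uniformly. Suppose
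$p_k \in X_k$ tends to a regular point $p$. Then the length of the circle of
directions at $p_k$ tends to $2\pi$. If two segments from $p_k$ converge to
nontrivial segments from $p$, then the angle between them converges to the angle
between the limits. (Angles are lower semicontinuous, and the angles between three
directions sum to at most $2\pi$. Compare with a triple at $p$ for which the sum is
nearly $2\pi$.)

\subsection{Lunes}

Suppose at least two segments join $p$ to $q$. Let $\Gamma(p,q)$ be the union of all
such segments. A {\it lune\/} of $(p,q)$ is a component of $X-\Gamma(p,q)$. Each lune
is an open disk bounded by two segments. It occupies an open arc of directions at $p$
and another at $q$, and we call the lengths of these arcs its {\it angles\/}. By
Fact 1, a segment from $p$ or $q$ to a point of a lune stays in that lune.

The next result is known; see [{\bf VZ\/}, Theorem 3] and [{\bf W\/}, \S 2.3].

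\begin{lemma}[Partner]
A regular point $b$ is farthest from at most one point.
\end{lemma}

\startproof
Suppose $b \in F(a) \cap F(a')$ with $a \ne a'$. At least two segments join $a'$ to
$b$, so $a' \notin \Gamma(a,b)$ by Fact 1. Hence $a'$ lies in a lune of $(a,b)$. The
directions of the segments from $b$ to $a'$ then form a compact subset of an open arc
of length at most $\pi$. This contradicts Fact 3.
\endproof

\subsection{Simple Orbits}

From here until the end of \S 7 we assume that $X$ has finitely many conical points.
Given an orbit, define
$$r_n=d(p_n,p_{n+1})=R(p_n), \hskip 20pt g_n=r_{n+1}-r_n, \hskip 20pt
\delta_n=d(p_n,p_{n+2}).$$
Since $p_{n+2}$ is farthest from $p_{n+1}$, we have $g_n \ge 0$. So $r_n$ increases
to a limit $r$, and $\sum g_n<\infty$.

A {\it limit pair\/} is an accumulation point of the pairs $(p_n,p_{n+1})$. By
continuity of $R$, a limit pair consists of partners at distance $r$. We call it
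{\it regular\/} if both points are regular. The Partner Lemma gives:
\begin{equation}
\label{small}
\delta_n \to 0 \ \mbox{ as long as $p_{n+1}$ stays in a compact set of regular points.}
\end{equation}

We call an orbit {\it simple\/} if its points are distinct and $r_n<r$ for all $n$.

\begin{lemma}
\label{simple}
Suppose that every simple orbit on $X$ with a regular limit pair converges to a
$2$-cycle. Then so does every orbit with a regular limit pair.
\end{lemma}

\startproof
In a stretch of an orbit on which $R$ is constant, consecutive points are partners.
If two consecutive points of the stretch are regular, the Partner Lemma shows that the
whole stretch alternates between them. This settles the case when $r_n$ is eventually
constant.

Otherwise $r_n<r$ for all $n$, so each point is visited finitely often. Erasing
loops in chronological order leaves a simple orbit, and $R$ is constant on each
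erased loop. Let $(a,b)$ be a regular limit pair of the original orbit. A pair
$(p_n,p_{n+1})$ near $(a,b)$ either survives or lies in an erased loop. In the second
case the loop alternates between $p_n$ and $p_{n+1}$, and one of these survives. So
the simple orbit accumulates at $a$ or $b$. By the Partner Lemma it has $(a,b)$ or
$(b,a)$ as a limit pair, and therefore it converges to this $2$-cycle.

In a late erased loop based near $a$, the second point is a partner of the first, so
it is near $b$. The loop therefore alternates between these two points. The same
holds with $a$ and $b$ interchanged. Hence the original orbit converges.
\endproof

\section{The Proof in Broad Strokes}

\subsection{The Bigons}

Fix a simple orbit. We only consider indices $n$ for which the finitely many
neighboring points of the orbit that enter the discussion are regular. By
(\ref{small}), this holds for large $n$ whenever $(p_n,p_{n+1})$ is near a regular
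limit pair.

Since $r_{n+1} \ge r_n$ and $p_{n+2} \ne p_n$, the point $p_{n+2}$ does not lie in
$\Gamma(p_n,p_{n+1})$. Let $\Lambda_n$ be the lune of $(p_n,p_{n+1})$ that contains
it, and put
$$M_n=X-\Lambda_n, \hskip 30pt C_n=\partial \Lambda_n.$$
The set $M_n$ is a closed disk. The curve $C_n$ is a {\it bigon\/} of length $2r_n$,
made of two segments which we call its {\it legs\/}. We prove the next two lemmas in
\S 4.

\begin{lemma}[Nesting]
We have $M_n \cap M_{n+1}=\{p_{n+1}\}$. In particular $p_n \in \Lambda_{n+1}$. The
angle of $\Lambda_n$ is at least $\pi$ at $p_n$ and at most $\pi$ at $p_{n+1}$.
\end{lemma}

A bigon is {\it straight\/} if its legs are opposite at both vertices. The
{\it slack\/} $s_n$ is $2\pi$ minus the sum of the two angles between the legs of
$C_n$. So $s_n \geq 0$, with equality exactly when $C_n$ is straight.

\begin{lemma}[Gain]
Suppose that, along some sequence of indices, $(p_n,p_{n+1})$ tends to a regular limit
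pair and $g_n+g_{n+1}+\delta_{n+1}^2=o(\delta_n)$. Then $s_{n+1} \to 0$ along this
sequence.
\end{lemma}

\begin{corollary}
\label{window}
Let $I_k$ be finite intervals of integers with $\min I_k \to \infty$. Suppose that
$\sum_{n \in I_k} \delta_n$ is bounded away from $0$, and that $p_n$ and $p_{n+1}$ lie
in a fixed compact set of regular points for all $n \in I_k$. Then there are
$n_k \in I_k$ with $s_{n_k+1} \to 0$.
\end{corollary}

\startproof
The sum of $g_n+g_{n+1}$ over $I_k$ tends to $0$. By (\ref{small}), the sum of
$\delta_{n+1}^2$ over $I_k$ is $o(\sum_{I_k}\delta_n)$. So we can choose
$n_k \in I_k$ along which $g_n+g_{n+1}+\delta_{n+1}^2=o(\delta_n)$. Now apply the Gain
Lemma to convergent subsequences.
\endproof

\begin{corollary}
\label{straight}
Suppose $\sum \delta_n=\infty$ and $(a,b)$ is a regular limit pair. Then a subsequence
of $\{C_n\}$ converges to a straight bigon with vertices $a$ and $b$.
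\end{corollary}

\startproof
Fix a small $\rho>0$. Start the intervals $I_k$ at times when $(p_n,p_{n+1})$ tends to
$(a,b)$, and stop each one as soon as the sum of the $\delta_n$ reaches $\rho$. By
(\ref{small}), the points involved stay within $2\rho$ of $\{a,b\}$ for large $k$.
Apply Corollary \ref{window}, let $\rho \to 0$, and take a diagonal sequence. The
limit is straight by Fact 4.
\endproof

\subsection{Convex Polyhedra}

Now we prove Theorem \ref{poly}. Suppose first that the orbit has a regular limit
pair. By Lemma \ref{simple} we may assume that the orbit is simple. If
$\sum\delta_n<\infty$ then it converges to a $2$-cycle.

Otherwise, a subsequence of $\{C_n\}$ converges to a straight bigon $\gamma$ with
regular vertices. A segment has no conical point in its interior, so $\gamma$ is a
simple closed geodesic which misses the vertices of $X$. It is thus the core of a flat
cylinder of circumference $2r$. Late members of the subsequence wind once around this
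cylinder, so they have length at least $2r$. This contradicts $r_n<r$.

Now suppose that every limit pair contains a vertex. Then each accumulation point of
the orbit is a vertex or is farthest from a vertex. On a polyhedron each set $F(v)$ is
finite, because a regular farthest point is the circumcenter of three of the finitely
many relevant unfolded copies of $v$ (see [{\bf R2\/}]). So there are finitely many
accumulation points. If none of them has two partners, then $\delta_n \to 0$. A
sequence in a compact space with finitely many accumulation points and steps tending to
$0$ converges. Hence $\{p_{2n}\}$ and $\{p_{2n+1}\}$ converge. This proves Theorem
\ref{poly}.

\subsection{Most Convex Surfaces}
\label{omega}

Suppose that $X$ has no conical points and that some orbit does not converge to a
$2$-cycle. By Lemma \ref{simple} we may take the orbit to be simple. Let
$z_n=(x_n,y_n)$ be the pair $\{p_n,p_{n+1}\}$, listed with the even-indexed point
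first. We give $X \times X$ the sum metric, so that $d(z_n,z_{n+1})=\delta_n \to 0$.
Let $\Omega$ be the accumulation set of $\{z_n\}$. Then $\Omega$ is a continuum (a
compact connected set) with more than one point, and it consists of pairs of partners
at distance $r$. By Corollary \ref{straight}, each pair in $\Omega$ is joined by a
straight bigon.

Now we prove Theorem \ref{most}. Outside a meager set, convex surfaces are $C^1$
[{\bf K\/}] and so have no conical points. Let ${\cal A}_m$ be the set of convex
surfaces which carry a continuum of pairs of partners, of diameter at least $1/m$, with
each pair joined by a straight bigon. It suffices to show that ${\cal A}_m$ is nowhere
dense.

Suppose surfaces in ${\cal A}_m$ converge to a polyhedron $P$. Along a subsequence the
continua converge to an infinite set of pairs of partners on $P$. Only finitely many of
these pairs contain a vertex. By Fact 4, any other one is joined by a straight bigon,
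which is a simple closed geodesic. But the convex polyhedra without simple closed
geodesics are dense in the space of convex surfaces [{\bf Ga\/}], [{\bf Gr\/}]. So the
closure of ${\cal A}_m$ misses a dense set. This proves Theorem \ref{most}.

\subsection{Smooth Spheres}

Now let $X$ be smooth and suppose that Theorem \ref{smooth} fails. We keep the notation
of \S \ref{omega}, both here and in \S 5--7.

Define the {\it left side\/} $L_n$ of $C_n$ to be $\Lambda_n$ when $n$ is even, and the
interior of $M_n$ when $n$ is odd. By the Nesting Lemma,
\begin{equation}
\label{corners}
L_n \mbox{ has angle at least $\pi$ at $x_n$ and at most $\pi$ at $y_n$.}
\end{equation}
From now on a bigon comes with an ordered pair of vertices and a left side, and
convergence of bigons includes convergence of these data. Since the legs are geodesics,
they converge smoothly.

A {\it limit geodesic\/} at $z=(a,b) \in \Omega$ is a straight bigon which is the limit
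of $C_n$ along a sequence with $z_n \to z$. It is a simple closed geodesic of length
$2r$. Every $z \in \Omega$ has one, and the set of all limit geodesics is compact. A
limit geodesic $\gamma$ at $z$ is {\it isolated\/} if some neighborhood of $\gamma$
contains no other limit of bigons $C_n$ taken along a sequence with $z_n \to z$.

Let $h$ be the signed distance to $\gamma$, positive on the left. The {\it offsets\/} of
a pair $(a',b')$ near $z$ are
$$\xi=h(a'), \hskip 30pt \zeta=-h(b').$$
We prove the following results in \S 5, \S 6 and \S 7 respectively.

\begin{lemma}[Passage]
Let $\gamma$ be an isolated limit geodesic at $z$ and let $\epsilon>0$. There is a
continuum in $\Omega$, within $\epsilon$ of $z$, which contains pairs $z^+$ and $z^-$
with the following properties.
\begin{enumerate}
\item The offsets of $z^+$ are non-negative and not both zero.
\item The offsets of $z^-$ are non-positive and not both zero.
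\item There is a limit geodesic at $z^+$ within $\epsilon$ of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Wall]
There are $\rho_0,\kappa>0$ such that the following holds for every $z \in \Omega$ and
every limit geodesic at $z$.
\begin{enumerate}
\item If $z' \in \Omega$ is within $\rho_0$ of $z$, then its offsets either both vanish
or satisfy $\kappa \le \xi/\zeta \le 1/\kappa$.
\item No continuum in $\Omega$ within $\rho_0$ of $z$ contains both a pair with positive
offsets and a pair with negative offsets.
\end{enumerate}
\end{lemma}

\begin{lemma}[Isolation]
Some limit geodesic is isolated.
\end{lemma}

Apply the Passage Lemma to an isolated limit geodesic, with $\epsilon<\rho_0$. By
Statement 1 of the Wall Lemma, $z^+$ has positive offsets and $z^-$ has negative offsets.
This contradicts Statement 2, and Theorem \ref{smooth} follows.

\section{The Nesting and Gain Lemmas}

In this chapter we write $p,q,p',q'$ for $p_n,p_{n+1},p_{n+2},p_{n+3}$.

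\subsection{Proof of the Nesting Lemma}
\label{nest}

We have $p \notin \Gamma(q,p')$, since otherwise only one segment would join $p$ to $q$.
We claim that $p$ lies in $\Lambda_{n+1}$, the lune of $(q,p')$ containing $q'$. If not,
a segment from $p$ to $q'$ meets some segment $\sigma$ from $q$ to $p'$ at a point $m$.
Then
\begin{align*}
r_n+r_{n+1} &\ge d(p,q')+d(q,p') \\
&=\big(d(p,m)+d(m,q)\big)+\big(d(p',m)+d(m,q')\big) \ge r_n+r_{n+2}.
\end{align*}
Since $r_{n+2} \ge r_{n+1}$, equality holds throughout. So $r_{n+2}=r_{n+1}$, and both
$p \to m \to q$ and $p' \to m \to q'$ are segments.

If $m \ne q$, the first of these segments shares an arc ending at $q$ with $\sigma$, and
is no longer than $\sigma$. By Fact 1 we get $p \in \sigma$, a contradiction. If $m=q$,
the second segment gives $r_{n+2}=r_{n+1}+d(q,q')>r_{n+1}$, again a contradiction. This
proves the claim.

Every segment from $q$ to $p'$ lies in $\Lambda_n \cup \{q\}$. So the connected set
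$M_n-\{q\}$ lies in a single lune of $(q,p')$. It contains $p$, so this lune is
$\Lambda_{n+1}$. Hence $M_n \cap M_{n+1}=\{q\}$.

The angle of $\Lambda_n$ at $q$ is at most $\pi$ by Fact 3. For the same reason $M_{n-1}$
has angle at least $\pi$ at $p$. Since $M_{n-1}-\{p\} \subset \Lambda_n$, so does
$\Lambda_n$. This completes the proof.

\subsection{One Step}

Let $\sigma_1,\sigma_2$ be the legs of $C_{n+1}$. They join $p'$ to $q$. Let $u$ be the
direction at $p'$ of a segment to $p$. Since $p \in \Lambda_{n+1}$, the direction $u$ points
into $\Lambda_{n+1}$, and the angles $\phi_1,\phi_2$ it makes with the legs add up to the
angle of $\Lambda_{n+1}$ at $p'$. This and Fact 2 give
\begin{equation}
\label{step}
\phi_1+\phi_2 \le \pi, \hskip 30pt \cos \phi_i \le \frac{g_n}{\delta_n}+C\delta_n.
\end{equation}
So a short step whose gain $g_n$ is small compared to its length is almost perpendicular to
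both legs.

\subsection{Proof of the Gain Lemma}

Let $(a,b)$ be the limit of $(p,q)$. By (\ref{small}), it is also the limit of $(p',q')$.
Let $\tau_1,\tau_2$ be the legs of $C_{n+2}$. We pass to subsequences freely, and use bars
to denote limits of segments.

By (\ref{step}) we have $\phi_i \to \pi/2$, so $\overline\sigma_1$ and $\overline\sigma_2$
are opposite at $a$. By Fact 4 it remains to show that they are opposite at $b$.

Let $\tau$ be any segment from $p'$ to $q'$. Let $\phi(\tau)$ be its angle at $p'$ with $u$,
and let $\psi(\tau)$ be its angle at $q'$ with a fixed segment to $q$. Since $\tau$ runs
inside $\Lambda_{n+1}$, we have $\cos\phi(\tau) \ge -o(1)$. Moreover
\begin{equation}
\label{either}
\cos\phi(\tau) \to 0 \quad \mbox{implies} \quad
\overline\tau \in \{\overline\sigma_1,\overline\sigma_2\},
\end{equation}
because then the angle between $\tau$ and one of the $\sigma_i$ tends to $0$. Applying Fact 2
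to $\tau$ and the points $p,q$, we get
\begin{equation}
\label{two}
\delta_n \cos\phi(\tau)+\delta_{n+1}\cos\psi(\tau) \le
g_n+g_{n+1}+C(\delta_n^2+\delta_{n+1}^2)=o(\delta_n).
\end{equation}
Let $\beta \le \pi$ be the angle of $\Lambda_{n+2}$ at $q'$. Since $q \in \Lambda_{n+2}$, we
have $\psi(\tau_1)+\psi(\tau_2)=\beta$.

\medskip
\noindent
{\bf Case 1:\/} Suppose $\beta \to \pi$. We have $\cos\psi(\tau_1)+\cos\psi(\tau_2) \ge 0$.
Adding (\ref{two}) for $\tau_1$ and $\tau_2$ shows that $\cos\phi(\tau_i) \to 0$ for $i=1,2$.
The segments $\overline\tau_1$ and $\overline\tau_2$ are opposite at $b$, hence distinct. By
(\ref{either}) they are $\overline\sigma_1$ and $\overline\sigma_2$ in some order.

\medskip
\noindent
{\bf Case 2:\/} Suppose $\lim \beta<\pi$. Then (\ref{step}), applied to the index $n+1$, gives
$\delta_{n+1}=O(g_{n+1})=o(\delta_n)$. Now (\ref{two}) shows that $\cos\phi(\tau) \to 0$ for
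every choice of $\tau$. By Fact 3 we can choose three segments $\tau$ whose angles at $q'$ sum
to $2\pi$. Their limits are among $\overline\sigma_1$ and $\overline\sigma_2$, and by Fact 4
their angles at $b$ still sum to $2\pi$. So $\overline\sigma_1$ and $\overline\sigma_2$ are
opposite at $b$.

\medskip
This completes the proof.

\section{The Passage Lemma}

\subsection{Staying Near the Geodesic}

\begin{lemma}
\label{persist}
If $C_n$ converges to a limit geodesic $\gamma$ along some sequence, then so do $C_{n+1}$ and
$C_{n-1}$.
\end{lemma}

\startproof
Let $(a,b)$ be the vertices of $\gamma$. Suppose the indices $n$ are even. The Nesting Lemma
gives $L_{n \pm 1} \subset L_n$. By (\ref{corners}), $L_{n\pm1}$ has angle at least $\pi$ at
$x_{n \pm 1}$. Any limit of these sectors lies in the half-plane at $a$ on the left of $\gamma$,
and so equals it. Thus the legs of $C_{n\pm1}$ converge to those of $\gamma$, with the same left
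side. For odd indices, use the right sides and the vertex $b$.
\endproof

Let $\gamma=\lim C_{n_k}$ be an isolated limit geodesic at $z$. We may assume that $\epsilon$ is
small. For $\rho>0$, let $I_k$ be the maximal interval containing $n_k$ on which
$d(z_n,z) \le \rho$. Since $\Omega$ has more than one point, for small $\rho$ these intervals are
finite and $\min I_k \to \infty$.

\begin{lemma}
\label{near}
There is $\rho \in (0,\epsilon)$ such that, for large $k$, the bigon $C_n$ is within $\epsilon$ of
$\gamma$ for all $n \in I_k$.
\end{lemma}

\startproof
Otherwise, letting $\rho \to 0$, we find indices $m \to \infty$ with $z_m \to z$ such that $C_m$ is
within $\epsilon$ of $\gamma$ but $C_{m+1}$ or $C_{m-1}$ is not. Since $\gamma$ is isolated,
$C_m \to \gamma$. This contradicts Lemma \ref{persist}.
\endproof

\subsection{The End of the Proof}

Fix $\rho$ as in Lemma \ref{near}, and consider the steps $z_n \to z_{n+1}$ inside $I_k$. Call a
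step {\it flat\/} if $g_n \le \delta_n/100$. The other steps have total length at most
$100\sum_{I_k} g_n$, which tends to $0$.

For a flat step, (\ref{step}) shows that the direction from $p_{n+2}$ back to $p_n$ is nearly
perpendicular to the legs of $C_{n+1}$ and points into $\Lambda_{n+1}$. These legs are close to
$\gamma$. If $n$ is even then $\Lambda_{n+1}$ is the right side, so the step moves the first point
to the left, and $\xi$ increases by at least $\delta_n/2$. If $n$ is odd then $\Lambda_{n+1}$ is the
left side, so the step moves the second point to the right, and $\zeta$ increases by at least
$\delta_n/2$. Therefore, on any subinterval of $I_k$ and up to errors tending to $0$ with $k$, both
offsets increase, and their sum increases by at least half the distance traveled.

The offsets of $z_{n_k}$ tend to $0$. Inside $I_k$, the orbit travels at least $\rho-o(1)$ before
time $n_k$ and at least $\rho-o(1)$ after it. Let $z^-$ be a limit of the first pairs in the
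intervals $I_k$. Its offsets are non-positive, with sum at most $-\rho/2$.

Next, apply Corollary \ref{window} to the part of $I_k$ in which the distance traveled since time
$n_k$ is between $\rho/3$ and $2\rho/3$. We get bigons with slack tending to $0$. A subsequence
converges to a limit geodesic within $\epsilon$ of $\gamma$. Let $z^+$ be its pair of vertices. The
offsets of $z^+$ are non-negative, with sum at least $\rho/6$.

Along a further subsequence, the sets $\{z_n : n \in I_k\}$ converge to a compact subset of $\Omega$
containing $z^+$ and $z^-$. It is connected because $\delta_n \to 0$. This proves the Passage Lemma.

\section{The Wall Lemma}

\subsection{Shortening a Limit Geodesic}

Let $\gamma$ be a limit geodesic at $(a,b)$, parametrized by arclength $s$. Let $K$ be the Gauss
curvature. For functions $V,W$ on $\gamma$, the index form is
$$I(V,W)=\int_\gamma (V'W'-KVW)\,ds.$$

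\begin{lemma}
\label{eigen}
If we cut $\gamma$ open at $a$ or at $b$, then the first Dirichlet eigenvalue of $V \mapsto -V''-KV$
on the resulting interval is negative.
\end{lemma}

\startproof
By strict domain monotonicity, it suffices to find a proper subinterval whose endpoints are
conjugate. If $a$ and $b$ are conjugate along one of the legs, this leg will do.

Otherwise each leg is isolated among the segments from $a$ to $b$, so $\gamma$ is isolated. The
Passage Lemma gives closed geodesics $\gamma^+$ converging to $\gamma$. By Statement 1 of that lemma,
$h$ takes a non-negative value and a non-positive value on $\gamma^+$, not both zero. So, in Fermi
coordinates about $\gamma$, the curve $\gamma^+$ is the graph of a periodic function which has a zero
but does not vanish identically. Divide these functions by their $C^1$ norms. The geodesic equation
shows that a subsequence converges to a nonzero periodic solution of $J''+KJ=0$ which has a zero. The
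zeros of $J$ are sign changes, so there are at least two in each period. This gives the required
subinterval.
\endproof

\begin{lemma}
\label{fields}
There are smooth functions $V_a,V_b$ on $\gamma$ such that $(V_a,V_b)=(1,0)$ near $a$, and
$(V_a,V_b)=(0,1)$ near $b$, and
$$I(V_a,V_a)<0, \hskip 20pt I(V_b,V_b)<0, \hskip 20pt I(V_a,V_b)<0.$$
\end{lemma}

\startproof
Let $V_a \geq 0$ be the first Dirichlet eigenfunction for $\gamma$ cut at $b$, scaled so that
$V_a(a)=1$. Let $\lambda<0$ be its eigenvalue. Define $V_b$ symmetrically. The first two inequalities
follow from Lemma \ref{eigen}. Integration by parts gives
$$I(V_a,V_b)=\lambda\int_\gamma V_aV_b\,ds-\big(V_a'(b^+)-V_a'(b^-)\big)<0.$$
Now approximate $V_a$ and $V_b$ in $H^1$ by smooth functions which are constant near $a$ and $b$ and
have the same values there.
\endproof

\subsection{The Length Estimate}

Fix a limit geodesic $\gamma_0$ at $z_0$, and take $V_a,V_b$ from Lemma \ref{fields}. In Fermi
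coordinates $(s,h)$ about $\gamma_0$ the metric is $E(s,h)\,ds^2+dh^2$. A bigon $C$ near $\gamma_0$ is
the graph of a function $f$ with small Lipschitz norm, and its left side lies above the graph. Let
$\ell_C(\xi,\zeta)$ be the length of the graph of
\begin{equation}
\label{graph}
f+\xi V_a-\zeta V_b.
\end{equation}
When $C=\gamma_0$, the Hessian of $\ell_C$ at the origin is the quadratic form
$$I(V_a,V_a)\,\xi^2-2I(V_a,V_b)\,\xi\zeta+I(V_b,V_b)\,\zeta^2.$$
It is negative on the nonzero vectors with $\xi\zeta \le 0$, and hence on a slightly larger cone. The
Hessian of $\ell_C$ depends continuously on $(\xi,\zeta)$, and on $f$ in the Lipschitz norm. So there is
$c>0$ such that, for all $C$ in a neighborhood $\cal N$ of $\gamma_0$ and all $(\xi,\zeta)$ in a fixed
neighborhood of the origin,
\begin{equation}
\label{taylor}
\xi\zeta \le c(\xi^2+\zeta^2) \quad \Longrightarrow \quad
\ell_C(\xi,\zeta) \le \ell_C(0,0)+\mu\xi+\nu\zeta-c(\xi^2+\zeta^2).
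\end{equation}
Here $(\mu,\nu)$ is the gradient of $\ell_C$ at the origin.

The legs of $C$ are geodesics, so only the corners contribute to the gradient. With
$P=f'/\sqrt{E+f'^2}$, the number $\mu$ is the drop in $P$ across the first vertex, and $\nu$ is the rise
in $P$ across the second. If $C$ is straight then $\mu=\nu=0$. If $C=C_n$, then (\ref{corners}) says that
$f'$ jumps down at $x_n$ and up at $y_n$, or does not jump. So $\mu,\nu \ge 0$.

\subsection{The End of the Proof}

Let $z'=(a',b') \in \Omega$ be near $z_0$, and define
$$\xi_C=h(a')-f(s(a')), \hskip 30pt \zeta_C=f(s(b'))-h(b').$$
With these parameters, the graph of (\ref{graph}) is a closed curve through $a'$ and $b'$. Since
$d(a',b')=r$, we have
\begin{equation}
\label{long}
\ell_C(\xi_C,\zeta_C) \ge 2r.
\end{equation}

Let $\gamma$ be a limit geodesic in the interior of $\cal N$. After shrinking the neighborhoods, the
numbers $\xi_\gamma,\zeta_\gamma$ have the same signs as the offsets of $z'$ relative to $\gamma$, and
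agree with them up to a factor of $2$. Comparing (\ref{taylor}) and (\ref{long}) for $C=\gamma$, we see
that either $\xi_\gamma=\zeta_\gamma=0$ or $\xi_\gamma\zeta_\gamma>c(\xi_\gamma^2+\zeta_\gamma^2)$. This
gives Statement 1 for $\gamma$.

Suppose a continuum in $\Omega$ near $z_0$ contains a pair with positive offsets and a pair with negative
offsets. Take $C=C_n$ very close to $\gamma$. Then $(\xi_C,\zeta_C)$ is in the open positive quadrant for
the first pair and in the open negative quadrant for the second. By connectedness, some pair in the
continuum has $(\xi_C,\zeta_C)$ on the boundary of the negative quadrant. For this pair, (\ref{taylor})
gives
$$\ell_C(\xi_C,\zeta_C) \le 2r_n<2r.$$
This contradicts (\ref{long}) and gives Statement 2 for $\gamma$.

The set of limit geodesics is compact, so finitely many neighborhoods $\cal N$ suffice, and we can choose
$\rho_0$ and $\kappa$ uniformly. This proves the Wall Lemma.

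\section{The Isolation Lemma}

\subsection{Choosing a Pair}

Every continuum with more than one point contains arbitrarily small continua with more than one point.
Choose such a continuum $\Omega_0 \subset \Omega$ of diameter less than $\rho_0$, whose first projection
$P$ lies in a coordinate chart. The projection $\Omega_0 \to P$ is a homeomorphism, by the Partner Lemma.
For $a \in P$, let $T_a$ be the nonempty compact set of limiting directions from $a$ to nearby points of
$P$. We choose $z=(a,b) \in \Omega_0$ with two properties.

\begin{enumerate}
\item $T_a$ is not contained in an open half-circle.
\item If $z_k' \in \Omega_0$ tends to $z$, then every segment from $a$ to $b$ is a limit of segments
joining the pairs $z_k'$.
\end{enumerate}

If Property 1 fails at $a$, then $a$ is a strict local maximum on $P$ of a linear function with rational
coefficients. A function on $P$ has only countably many strict local maxima, so Property 1 fails at only
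countably many points.

For Property 2 we use Fort's theorem [{\bf F\/}]: an upper semicontinuous map into the compact subsets of a
metric space is continuous outside a meager set. We apply it to the map which assigns to a pair in
$\Omega_0$ its set of segments. Since $\Omega_0$ is compact and has no isolated points, Baire's theorem
gives a pair $z$ with both properties.

\begin{lemma}
\label{unique}
Up to the choice of left side, there is only one limit geodesic $\gamma$ at $z$. Both of its directions at
$a$ belong to $T_a$.
\end{lemma}

\startproof
Let $\gamma$ be any limit geodesic at $z$. By the Wall Lemma, $P$ lies on one closed side of $\gamma$. So
$T_a$ lies in a closed half-circle bounded by the two directions of $\gamma$. By Property 1 and compactness,
$T_a$ contains both of these directions. A closed half-circle contains only one pair of opposite directions,
so all limit geodesics at $z$ are tangent at $a$. Hence they coincide.
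\endproof

\subsection{Equal Angles}

For a segment $\tau$ from $a$ to $b$, let $A_\tau$ and $B_\tau$ be the unit vectors at $a$ and $b$ which point
along $\tau$. Let $\sigma$ be a leg of $\gamma$.

\begin{lemma}
\label{equal}
Every segment $\tau$ from $a$ to $b$ makes the same angle with $\sigma$ at $a$ as at $b$.
\end{lemma}

\startproof
By Lemma \ref{unique}, there are pairs $z_k'=(a_k,b_k) \in \Omega_0$ tending to $z$ such that $a_k$ approaches
$a$ from the direction $A_\sigma$. Let $t_k=d(z_k',z)$. Passing to a subsequence, put
$$u=\lim \frac{\exp_a^{-1}(a_k)}{t_k}, \hskip 30pt v=\lim \frac{\exp_b^{-1}(b_k)}{t_k}.$$
Then $|u|+|v|=1$ and $u=|u|A_\sigma$. We have $h(a_k)=o(t_k)$, so $h(b_k)=o(t_k)$ by Statement 1 of the Wall
Lemma. Hence $v$ is parallel to $B_\sigma$.

All our pairs are at distance $r$. Applying Fact 2 to $\tau$ gives $u \cdot A_\tau+v \cdot B_\tau \le 0$. By
Property 2, $\tau$ is a limit of segments from $a_k$ to $b_k$. Applying Fact 2 to these segments and the points
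$a,b$ gives the reverse inequality. So
$$u \cdot A_\tau+v \cdot B_\tau=0.$$
Taking $\tau=\sigma$ shows that $v=-|u|B_\sigma$, and so $|u|=1/2$. For general $\tau$ the equation now reads
$A_\sigma \cdot A_\tau=B_\sigma \cdot B_\tau$.
\endproof

At both $a$ and $b$, measure angles from $\sigma$ with the positive sign on the left side of $\gamma$. A segment
from $a$ to $b$ other than a leg stays on one side of $\gamma$. So by Lemma \ref{equal} it has the same signed
angle at both ends. It follows that each side of any bigon with vertices $a,b$ has equal angles at $a$ and $b$.

Now suppose that $z_n \to z$ along a sequence and that the legs of $C_n$ converge. If the two legs had the same
limit, they would bound a thin region with small angles at both ends. The two angles of $L_n$ would then both tend
to $0$ or both tend to $2\pi$, contrary to (\ref{corners}). So the limit is a bigon. Its left side has equal
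angles at $a$ and $b$, and by (\ref{corners}) both are $\pi$. Thus the limit is a limit geodesic at $z$. By Lemma
\ref{unique} it is $\gamma$ with one of its two choices of left side. Hence $\gamma$ is isolated. This proves the
Isolation Lemma, and completes the proof of Theorem \ref{smooth}.

\section{Steinhaus Surfaces}

\subsection{An Odd Perturbation}

On the unit sphere $S^2 \subset \mathbb R^3$ consider the odd function
$$\varphi(x_1,x_2,x_3)=x_3^5+\tfrac12 x_1^3.$$
For small $\epsilon>0$, the surface
$$X_\epsilon=\{(1+\epsilon\varphi(x))x : x \in S^2\}$$
is smooth and convex. We identify it with $S^2$ by radial projection. Its length element is
$1+\epsilon\varphi+O(\epsilon^2)$ times the round one.

For $p \in S^2$ and a unit vector $\theta \perp p$, define
$$c_\theta(t)=p\cos t+\theta \sin t, \hskip 30pt
\Phi_p(\theta)=\int_0^\pi \varphi(c_\theta(t))\,dt.$$

\begin{lemma}
\label{nonlinear}
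For every $p$, the function $\Phi_p$ is odd and is not the restriction of a linear function of $\theta$.
\end{lemma}

\startproof
It is odd because $c_{-\theta}(t)=-c_\theta(\pi-t)$. It equals $\frac{16}{15}\theta_3^5$ plus terms of degree at
most $3$ in $\theta$. If $p \ne \pm e_3$, then $\Phi_p$ is a trigonometric polynomial of degree exactly $5$ on the
circle of directions. If $p=\pm e_3$, then $\Phi_p=\frac23\theta_1^3$, which has degree exactly $3$.
\endproof

Distances on $X_\epsilon$ differ from round distances by $O(\epsilon)$. So every $q \in F(p)$ has the form
$q=-p+\epsilon v$ with $v$ uniformly bounded. Consider any $q$ of this form, and let $\sigma:[0,\pi] \to S^2$ be a
path from $p$ to $q$ which is $O(\epsilon)$-close to $c=c_\theta$ in the $C^1$ norm. Its round length is
$$\pi+\int_0^\pi c' \cdot (\sigma-c)'\,dt+O(\epsilon^2)=\pi-\epsilon\, v \cdot \theta+O(\epsilon^2).$$
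Here we integrated by parts and used $c''=-c$ and $c \cdot (\sigma-c)=O(\epsilon^2)$. So the length of $\sigma$ on
$X_\epsilon$ is
\begin{equation}
\label{expand}
\pi+\epsilon Y(\theta)+O(\epsilon^2), \hskip 30pt Y(\theta)=\Phi_p(\theta)-v \cdot \theta.
\end{equation}
There is such a path for every $\theta$. Also, by smooth dependence of geodesics on the metric, every segment from
$p$ to $q$ is such a path, with $\theta$ its initial direction. Therefore
$d(p,q)=\pi+\epsilon \min Y+O(\epsilon^2)$, and the initial direction of any segment minimizes $Y$ up to
$O(\epsilon)$.

\begin{lemma}
\label{angle}
There is $\eta \in (0,1)$ such that, for all small $\epsilon$ and all $q \in F(p)$ on $X_\epsilon$, any two segments
from $p$ to $q$ make an angle less than $\pi-\eta$ at $q$.
\end{lemma}

\startproof
Otherwise there is a sequence $\epsilon \to 0$ along which $p$ and $v$ converge and two segments converge to opposite
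half-circles $c_\theta$ and $c_{-\theta}$. Then $\theta$ and $-\theta$ both minimize the limiting function $Y$. Since
$Y$ is odd, it vanishes identically. This contradicts Lemma \ref{nonlinear}.
\endproof

\begin{lemma}
\label{radius}
For small $\epsilon$, the radius of $X_\epsilon$ is not constant.
\end{lemma}

\startproof
Since $Y$ is odd, (\ref{expand}) gives $R(p)=\pi-\epsilon D(p)+O(\epsilon^2)$, where $D(p)$ is the uniform distance from
$\Phi_p$ to the linear functions. In suitable angular coordinates $\omega$,
$$\Phi_{e_3}=\tfrac12\cos\omega+\tfrac16\cos3\omega, \hskip 20pt
\Phi_{e_1}=\tfrac23\cos\omega+\tfrac13\cos3\omega+\tfrac1{15}\cos5\omega.$$
So $D(e_3) \le 1/6$. The alternating mean over the six points $\omega=k\pi/3$ vanishes on linear functions and equals
$1/3$ on $\Phi_{e_1}$. So $D(e_1) \ge 1/3$.
\endproof

\subsection{An Open Criterion}

Take $\eta$ from Lemma \ref{angle}. Let $C$ be the constant in Fact 2 for convex surfaces and distances in $[3,4]$.
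Choose $\rho \in (0,1)$ with $C\rho<\sin(\eta/4)$. Call a convex surface {\it good\/} if the following hold for all $p$
and all $q \in F(p)$.
\begin{enumerate}
\item We have $3<R(p)<4$, and the circle of directions at $p$ has length greater than $2\pi-\eta/10$.
\item Any two segments from $p$ to $q$ make an angle less than $\pi-\eta$ at $q$, and their angles at $p$ and $q$ differ
by less than $\eta/10$.
\item The set $F(p)$ lies in the open ball of radius $\rho$ about $q$, and $F(q)$ lies in the open ball of radius $\rho$
about $p$.
\end{enumerate}

\begin{lemma}
\label{good}
Every good surface is a Steinhaus surface.
\end{lemma}

\startproof
Three directions cut a circle of length $L$ into three arcs. If no arc exceeds $L/2$, then the three angles equal the three
arcs. If one arc has length $\alpha>L/2$, then the largest angle is $L-\alpha$ and the angles sum to $2(L-\alpha)$.

Let $q \in F(p)$ and take the three segments from Fact 3. At $q$ all three arcs are at most $\pi$. So by Condition 1 the
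angles at $q$ sum to more than $2\pi-\eta/5$. By Condition 2, the angles at $p$ sum to more than $2\pi-\eta/2$, and all six
angles are less than $\pi-\eta/2$. Hence at neither end is the sum twice one of the angles. So at both ends the arcs equal
the angles. Thus every direction at $p$ or $q$ is within $\pi/2-\eta/4$ of one of the three segments.

If $0<t=d(q,q')<\rho$, Fact 2 gives
$$d(p,q') \le d(p,q)-t\sin(\eta/4)+Ct^2<d(p,q).$$
In the same way $d(p',q)<d(p,q)$ whenever $0<d(p,p')<\rho$. Condition 3 now gives $F(p)=\{q\}$ and $F(q)=\{p\}$.
\endproof

\noindent
{\bf Proof of Theorem \ref{stein}:\/}
For small $\epsilon$ the surface $X_\epsilon$ is good. The first part of Condition 2 is Lemma \ref{angle}. Everything else
follows from the smooth convergence of $X_\epsilon$ to the round sphere.

Fix such an $\epsilon$. Suppose that convex surfaces which are not good converge to $X_\epsilon$. Pass to a subsequence along
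which the same inequality fails and the offending points and segments converge. Limits of farthest points are farthest
points, and every point of $X_\epsilon$ is regular. By Fact 4, the same strict inequality fails on $X_\epsilon$, a
contradiction.

So all convex surfaces near $X_\epsilon$ are good, and by Lemma \ref{good} they are Steinhaus surfaces. By Lemma \ref{radius}
and continuity, those close enough to $X_\epsilon$ have non-constant radius. Finally, convex polyhedra are dense in the space
of convex surfaces.
\endproof

\subsection{The Triangular Prism}
\label{prism}

Here is an elementary polyhedron on which $F \circ F$ is the identity on an open set. Take a right prism of height $t>0$ over
an equilateral triangle of inradius $1$. Let $p$ and $q$ be the centers of the top and bottom faces. A path from $p$ to $q$
must leave the top face, cross the band of side faces, and reach $q$. So $d(p,q)=2+t$, and there are exactly three segments,
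one across each side face.

The top face, one side face, and the bottom face unfold to a convex hexagon. In this unfolding the two bottom corners of the
side face are at distance $\sqrt{3+(1+t)^2}<2+t$ from $p$. By convexity of the distance function, $F(p)=\{q\}$. By symmetry,
$F(q)=\{p\}$.

Let $p'$ be near $p$. Then $F(p')$ lies near $q$, and only the three routes above can give segments. A regular farthest point
on a polyhedron needs at least three segments, since with only two one could move along their bisector and increase the
distance. So $F(p')$ is the unique point $q'$ for which the three routes from $p'$ to $q'$ have equal length. This condition
is symmetric in $p'$ and $q'$. Hence $F(q')=\{p'\}$.

\medskip
\noindent
{\bf Remark:\/}
The proof in [{\bf R4\/}] extends two mutually inverse branches of $F$ to rational maps of the plane. It then assumes that each
map tends to infinity at every zero of its denominator. This overlooks the points at which the numerators vanish too. A
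quadratic birational map, such as isogonal conjugation in a triangle, has such points, and its inverse collapses whole curves
onto them.

\section{References}

\noindent
[{\bf A\/}] A. D. Alexandrov, {\it Intrinsic Geometry of Convex Surfaces\/}, Selected Works, Part II, Chapman \& Hall/CRC (2006).

\medskip\noindent
[{\bf AMA\/}] P.-A. Absil, R. Mahony and B. Andrews, {\it Convergence of the iterates of descent methods for analytic cost functions\/}, SIAM J. Optim. {\bf 16\/} (2005), pp. 531--547.

\medskip\noindent
[{\bf B\/}] V. Bangert, {\it Mather sets for twist maps and geodesics on tori\/}, Dynamics Reported {\bf 1\/} (1988), pp. 1--56.

\medskip\noindent
[{\bf BBI\/}] D. Burago, Yu. Burago and S. Ivanov, {\it A Course in Metric Geometry\/}, Amer. Math. Soc. (2001).

\medskip\noindent
[{\bf CFG\/}] H. T. Croft, K. J. Falconer and R. K. Guy, {\it Unsolved Problems in Geometry\/}, Springer (1991).

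\medskip\noindent
[{\bf DLS\/}] A. Daniilidis, O. Ley and S. Sabourau, {\it Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions\/}, J. Math. Pures Appl. {\bf 94\/} (2010), pp. 183--199.

\medskip\noindent
[{\bf F\/}] M. K. Fort, {\it Points of continuity of semi-continuous functions\/}, Publ. Math. Debrecen {\bf 2\/} (1951), pp. 100--102.

\medskip\noindent
[{\bf Ga\/}] G. Galperin, {\it Convex polyhedra without simple closed geodesics\/}, Regul. Chaotic Dyn. {\bf 8\/} (2003), pp. 45--58.

\medskip\noindent
[{\bf Gr\/}] P. M. Gruber, {\it A typical convex surface contains no closed geodesic!\/}, J. Reine Angew. Math. {\bf 416\/} (1991), pp. 195--205.

\medskip\noindent
[{\bf Gu\/}] V. Guillemin, {\it The Radon transform on Zoll surfaces\/}, Adv. Math. {\bf 22\/} (1976), pp. 85--119.

\medskip\noindent
[{\bf K\/}] V. Klee, {\it Some new results on smoothness and rotundity in normed linear spaces\/}, Math. Ann. {\bf 139\/} (1959), pp. 51--63.

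\medskip\noindent
[{\bf R1\/}] J. Rouyer, {\it Antipodes sur le t\'etra\`edre r\'egulier\/}, J. Geom. {\bf 77\/} (2003), pp. 152--170.

\medskip\noindent
[{\bf R2\/}] J. Rouyer, {\it On antipodes on a convex polyhedron\/}, Adv. Geom. {\bf 5\/} (2005), pp. 497--507.

\medskip\noindent
[{\bf R3\/}] J. Rouyer, {\it On antipodes on a convex polyhedron II\/}, Adv. Geom. {\bf 10\/} (2010), pp. 403--417.

\medskip\noindent
[{\bf R4\/}] J. Rouyer, {\it Steinhaus conditions for convex polyhedra\/}, arXiv:1506.02284.

\medskip\noindent
[{\bf S1\/}] R. E. Schwartz, {\it The farthest point map on the regular octahedron\/}, arXiv:2004.11852.

\medskip\noindent
[{\bf S2\/}] R. E. Schwartz, {\it The farthest point map on the regular dodecahedron\/}, arXiv:2104.02567.

\medskip\noindent
[{\bf V\/}] C. V\^{\i}lcu, {\it On two conjectures of Steinhaus\/}, Geom. Dedicata {\bf 79\/} (2000), pp. 267--275.

\medskip\noindent
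[{\bf VZ\/}] C. V\^{\i}lcu and T. Zamfirescu, {\it Multiple farthest points on Alexandrov surfaces\/}, Adv. Geom. {\bf 7\/} (2007), pp. 83--100.

\medskip\noindent
[{\bf W\/}] Z. Wang, {\it Farthest point map on a centrally symmetric convex polyhedron\/}, Geom. Dedicata {\bf 204\/} (2020), pp. 73--97. Numbering as in arXiv:1802.06934.

\medskip\noindent
[{\bf Y\/}] Y. Yamagishi, {\it The farthest point map on the $4$-cube\/}, arXiv:2412.16862.

\medskip\noindent
[{\bf Z\/}] T. Zamfirescu, {\it Extreme points of the distance function on convex surfaces\/}, Trans. Amer. Math. Soc. {\bf 350\/} (1998), pp. 1395--1406.

\end{document}
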